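\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\secat}{{\sf secat}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\cat}{{\sf cat}}
\DeclareMathOperator*{\holim}{holim}

\title{Parametrized topological complexity and fixed points of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The parametrized topological complexity of a bundle measures the difficulty of planning motions in the fibre $X$ when the external conditions vary over the base. Farber and Oprea bounded it by the equivariant topological complexity of $X$ and asked for the precise relation between the two. We study this question for every compact Lie structure group $G$ and every finite $G$-complex $X$. We prove that the complexity has a bound independent of the base if and only if each subgroup of $G$ of prime power order has a connected or empty fixed set. For simply connected $X$ we show that the inequality of Farber and Oprea for a finite $p$-group, applied to the universal bundle, becomes an equality after $p$-completion. For any $G$ we then determine the optimal bound for $r$ consecutive tasks, up to an error $o(r)$, from the actions of the finite $p$-subgroups and one rational invariant.
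\end{abstract}
\maketitle

\section{Introduction}

A robot often has to work under external conditions, such as the positions of obstacles, which are unknown when it is programmed. In the model of Cohen, Farber and Weinberger \cite{CFW} these conditions form the base of a fibration $\pi:E\to B$, and the fibre $X$ is the configuration space of the robot. The sequential parametrized topological complexity $\TC_r[\pi:E\to B]$ of \cite{FP} is one less than the number of continuous rules needed to lead the robot through $r$ prescribed states, under all conditions at once.

Suppose that $\pi$ is a bundle with structure group $G$. Farber and Oprea \cite[Theorems 3.4 and 8.1]{FO} proved the inequalities
\begin{align}
\TC_r[\pi:E\to B]&\le \TC_{r,G}(X),\label{fo1}\\
\TC_r[\pi:E\to B]&\le G\mbox{-}\cat[\pi:E\to B]+\TC^w_{r,G}(X).\label{fo2}
\end{align}
Here $\TC_{r,G}(X)$ is the equivariant topological complexity \cite{CG,BS} and $\TC^w_{r,G}(X)$ is a weak version of it. The bound (\ref{fo1}) does not involve the base, but it is infinite as soon as one subgroup of $G$ has a disconnected fixed set. The bound (\ref{fo2}) grows with the base. Such growth does occur: Farber and Weinberger \cite{FW} found $S^2$-bundles of arbitrarily large complexity.

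Farber and Oprea ask for the exact relation between parametrized and equivariant complexity \cite[Remark 4.11]{FO}. To address this question we consider the best possible bound which does not involve the base,
$$\TC^u_{r,G}(X)=\sup_\pi\ \TC_r[\pi:E\to B].$$
The supremum is over all bundles with fibre $X$ and structure group $G$ over CW-complexes. We call this number the \emph{universal parametrized topological complexity}.

Throughout, $G$ is a compact Lie group and $X$ is a connected finite $G$-CW-complex, for instance a compact smooth $G$-manifold. Our first result decides when a bound exists.

\begin{thmA}
For any $r\ge2$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\TC^u_{r,G}(X)<\infty$.
\item[(ii)] $\TC_r[\pi:E\to B]$ is bounded on the bundles with fibre $X$ and structure group $G$ over closed manifolds.
\item[(iii)] For every finite subgroup $P\subset G$ of prime power order, $X^P$ is connected or empty.
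\end{enumerate}
If $G$ is finite and these conditions hold, then $\TC^u_{r,G}(X)\le r\dim X+c(G)$, where $c(G)$ depends only on $G$.
\end{thmA}

Thus a disconnected fixed set of $\Z/6$ can be harmless, while a disconnected fixed set of a $p$-group never is. No $p$-group can be left out of condition (iii), see Example \ref{ex:spheres}.

Next we turn to the value of $\TC^u_{r,G}(X)$. For a finite $p$-group $P$ we define in \S\ref{sec4} a number $\TC^{(p)}_{r,P}(X)$ by completing at $p$ the fat wedge description of $\TC_{r,P}(X)$. It is built from the fixed sets of $X$ and involves no bundles. We also write $\TC^{u,(p)}_{r,G}(X)$ and $\TC^{u,(0)}_{r,G}(X)$ for the fibrewise $p$-complete and rational versions of $\TC^u_{r,G}(X)$, see \S\ref{sec2}. The second result is a converse to (\ref{fo1}).

\begin{thmB}
For a finite $p$-group $P$ one has
$$\TC^{(p)}_{r,P}(X)\le \TC^u_{r,P}(X)\le\TC_{r,P}(X).$$
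If $X$ is simply connected, then $\TC^{u,(p)}_{r,P}(X)=\TC^{(p)}_{r,P}(X)$.
\end{thmB}

The third result assembles these local invariants. The trivial group counts as a $p$-group for every $p$.

\begin{thmC}
Let $X$ be simply connected and put
$$K_r=\max\Big\{\TC^{u,(0)}_{r,G}(X),\ \sup_{p,\,P}\TC^{(p)}_{r,P}(X)\Big\},$$
where $p$ runs over the primes and $P$ over the finite $p$-subgroups of $G$. There is a constant $C(G)$, independent of $X$ and $r$, such that
$$K_r\le\TC^u_{r,G}(X)\le C(G)(K_r+1).$$
When these numbers are finite,
$$\TC^u_{r,G}(X)=K_r+o(r)\qquad\mbox{as } r\to\infty.$$
If $G$ is finite, the same holds with $\TC_r(X)$ in place of $\TC^{u,(0)}_{r,G}(X)$.
\end{thmC}

The error is of lower order, since $\TC_r(X)\ge r-1$ unless $X$ is contractible. Theorems B and C make no connectivity assumption on the fixed sets of nontrivial subgroups. We do not know whether the error term in Theorem C can be removed, and in the unbounded case of Theorem A our proof gives no rate of growth in $\dim B$.

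The closest earlier results, besides (\ref{fo1}) and (\ref{fo2}), concern sphere and projective bundles. There the complexity is bounded below by heights of Euler classes, in cohomology \cite{FW} and in stable cohomotopy \cite{Cr}. The equivariant invariants are surveyed in \cite{Gr}. We deduce Theorem A from a finiteness criterion for the sectional category of any map of Borel constructions of finite $G$-complexes (Theorem \ref{thm:general}). For maps to a point this is essentially the Borsuk--Ulam characterisation of $p$-toral groups due to Bartsch, Clapp and Puppe \cite{BCP,Ba}.

We use two substantial theorems on transformation groups. The lower bounds rest on the Sullivan conjecture, proved by Miller, Carlsson and Lannes. The upper bounds rest on the fixed point free actions of Conner--Floyd, Conner--Montgomery, Hsiang--Hsiang and Edmonds--Lee. The idea of using such actions to reduce a question about $BG$ to $p$-toral subgroups comes from Jackowski, McClure and Oliver \cite{JMO}. The remaining difficulty, in Theorem C, is that motion planners made for different subgroups and different primes need not be compatible. We overcome it in \S\ref{sec5}: the $n$-th powers of any two planners can be deformed into each other using a number of extra rules which does not depend on $n$.

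\section{The concept of universal parametrized topological complexity}\label{sec2}

\subsection{Sectional category}
Bases of fibrations are assumed to have the homotopy type of CW-complexes. For a map $f:A\to B$, the number $\secat[f]$ is the least $k$ such that $B$ is covered by $k+1$ open sets over each of which $f$ has a homotopy section. It does not increase under homotopy pullback. By composing local sections one obtains
\begin{equation}\label{comp}
\secat[g]\le\secat[gf],\qquad \secat[gf]+1\le(\secat[f]+1)(\secat[g]+1).
\end{equation}
Let $J_kF$ be the join of $k+1$ copies of a space $F$, and let $F_b$ be the homotopy fibre of $f$ over $b$. By a theorem of Schwarz \cite{Sch}, $\secat[f]\le k$ if and only if the fibration over $B$ with fibres $J_kF_b$ has a section.

For a fibration $\pi:E\to B$ let $E^r_B$ be its $r$-fold fibre power. The path fibration of \cite{FP} is the fibration associated with the diagonal, so
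$$\TC_r[\pi:E\to B]=\secat[E\to E^r_B].$$
Write $Y_{hG}=(Y\times EG)/G$ for the Borel construction. Every bundle under consideration is a pullback of $X_{hG}\to BG$. Hence
\begin{equation}\label{univ}
\TC^u_{r,G}(X)=\secat[X_{hG}\to (X^r)_{hG}].
\end{equation}
If $H\subset G$ is a closed subgroup, a finite $G$-CW-complex is $H$-homotopy equivalent to a finite $H$-CW-complex \cite{Il}. In particular we may treat $X^r$, with the diagonal action, as a finite $G$-CW-complex.

\subsection{Completions}
Let $L_p$ be the Bousfield--Kan completion with respect to $\F_p$, and let $L_0$ be the completion with respect to $\F_0=\Q$. We need the following facts from \cite{BK}; for the last one see also \cite{DDK}.
\begin{enumerate}
\item[(C1)] $L_p$ preserves finite products up to weak equivalence, and $Y\to L_pY$ is bijective on $\pi_0$.
\item[(C2)] If $A$ is $\F_p$-acyclic, then $L_pY\to{\rm Map}(A,L_pY)$ is a weak equivalence.
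\item[(C3)] $L_pY$ is the homotopy limit of a natural tower $\{R_sY\}$. If $p>0$ and $H_*(Y;\F_p)$ is finite in each degree, then $R_sY$ has finitely many components and finite homotopy groups.
\item[(C4)] $L_p$ preserves fibre sequences with connected fibre and simply connected base.
\item[(C5)] Put $\widehat L=\prod_{p>0}L_p$. For simply connected $Y$ the following square is a homotopy pullback:
$$\xymatrix{Y\ar[r]\ar[d]&\widehat LY\ar[d]\\ L_0Y\ar[r]&L_0\widehat LY.}$$
\end{enumerate}

Call a functor $L$ on spaces \emph{admissible} if it preserves weak equivalences, preserves finite products up to weak equivalence, and comes with a natural map $Y\to LY$. The identity and the $L_p$ are admissible, and so are products and composites of admissible functors. A fibration over $B$ amounts to a homotopy coherent diagram of spaces indexed by the singular complex of $B$. So such functors, and natural maps and homotopies, can be applied fibrewise.

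\begin{definition}
For admissible $L$, let $\secat^L[f]$ be the least $k$ such that the fibration with fibres $LJ_kF_b$ has a section. For $p$ a prime or zero, put
$$\TC^{u,(p)}_{r,G}(X)=\secat^{L_p}[X_{hG}\to(X^r)_{hG}].$$
\end{definition}

One has $\secat^L[f]\le\secat[f]$, and $\secat^L$ does not increase under homotopy pullback. If $L$ is a product of functors, then $\secat^L$ is the supremum of the values for the factors.

\begin{lemma}\label{lm:acyclic}
Pulling back along a map $B'\to B$ with $\F_p$-acyclic homotopy fibres does not change $\secat^{L_p}$.
\end{lemma}
\begin{proof}
Let $A_b$ be these fibres. A section over $B'$ is the same as a section of the fibration over $B$ with fibres ${\rm Map}(A_b,L_pJ_kF_b)$. Now apply (C2).
\end{proof}

\begin{lemma}\label{lm:compact}
Let $\Phi$ be the homotopy limit of a tower of fibrations $\Phi_s$ over a countable CW-complex $B$. Suppose that the fibres of each $\Phi_s$ have finitely many components and finite homotopy groups. If $\Phi$ has a section over every finite subcomplex, then it has a section.
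\end{lemma}
\begin{proof}
Exhaust $B$ by finite subcomplexes $B_1\subset B_2\subset\cdots$, and let $S_n$ be the space of sections of $\Phi_n$ over $B_n$. The space of sections of $\Phi$ is $\holim S_n$. Each set $\pi_0S_n$ is nonempty by assumption, and finite by induction on the cells of $B_n$. Hence $\lim\pi_0S_n$ is nonempty, and so is $\holim S_n$.
\end{proof}

\section{Sectional category of Borel constructions}\label{sec3}

\subsection{Reduction to $p$-toral subgroups}
A compact Lie group is \emph{$p$-toral} if its identity component is a torus and its group of components is a $p$-group.

\begin{lemma}\label{lm:cells}
Let $Y$ be a $G$-CW-complex of dimension $d$ with cells $G/G_\sigma\times D^{j(\sigma)}$. Then the map $\coprod_\sigma BG_\sigma\to Y_{hG}$ given by the centres of the cells has sectional category at most $d$.
\end{lemma}
\begin{proof}
The complement of the centres of the $d$-cells deforms equivariantly onto the $(d-1)$-skeleton. The union of the open $d$-cells deforms equivariantly onto their centres. These two open sets cover $Y$. Pass to Borel constructions and use induction on $d$.
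\end{proof}

The following theorem was completed by Edmonds and Lee \cite{EL}; see also \cite{Ma}.

\begin{theorem}\label{thm:EL}
If a compact Lie group $G$ is not $p$-toral for any prime $p$, there are an orthogonal representation $V\ne0$ with $V^G=0$ and a $G$-map $S(V)\to S(V)$ of degree zero.
\end{theorem}

We may take this map to be cellular. Its telescope $Y_G$ is then a contractible finite-dimensional $G$-CW-complex with finitely many orbit types and no fixed point.

\begin{proposition}\label{prop:sylow}
There are finitely many subgroups $N_1,\dots,N_l\subset G$, each $p$-toral for some prime, such that $\coprod_iBN_i\to BG$ has finite sectional category.
\end{proposition}
\begin{proof}
Use induction on the dimension of $G$ and then on its number of components. If $G$ is $p$-toral there is nothing to prove. Otherwise $(Y_G)_{hG}\simeq BG$. By Lemma \ref{lm:cells} and (\ref{comp}), the map $\coprod_jBH_j\to BG$ has finite sectional category, where the $H_j$ represent the finitely many conjugacy classes of isotropy groups of $Y_G$. These are proper subgroups. Apply the induction hypothesis to each of them and use (\ref{comp}) again.
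\end{proof}

\subsection{Approximation by finite subgroups}
The next lemma is well known.

\begin{lemma}\label{lm:approx}
Let $N\subset G$ be $p$-toral. There are finite $p$-subgroups $P_1\subset P_2\subset\cdots$ of $N$, with union $N^\delta$ regarded as a discrete group, such that
\begin{enumerate}
\item[(a)] the homotopy fibre of $BN^\delta\to BN$ is $\F_p$-acyclic;
\item[(b)] for every finite $G$-CW-complex $Y$ one has $Y^{P_i}=Y^N$ for all large $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the identity component of $N$, of dimension $n$, and let $T^\delta\subset T$ consist of the elements of $p$-power order. The abstract group $T/T^\delta$ is uniquely $p$-divisible, so $H^2(N/T;T/T^\delta)=0$. Hence $N/T^\delta\to N/T$ splits. Let $N^\delta\subset N$ be the preimage of the image of a splitting. It is a countable locally finite $p$-group, so it is the union of a chain of finite $p$-groups $P_i$.

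The homotopy fibre in (a) is that of $BT^\delta\to BT$. This is $K(\Z[1/p]^n,1)$, which is $\F_p$-acyclic.

It suffices to check (b) for an orbit $Y=G/H$. The sets $Y^{P_i}$ form a descending chain of closed submanifolds of a compact manifold. Counting components, starting from the highest dimension, shows that such a chain stabilises. Its intersection is $Y^N$ because $N^\delta$ is dense in $N$.
\end{proof}

\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
Let $f:A\to Z$ be a $G$-map of finite $G$-CW-complexes. Suppose that $\pi_0(A^P)\to\pi_0(Z^P)$ is onto for every finite subgroup $P\subset G$ of prime power order. Then $\secat[f_{hG}]<\infty$. If $G$ is finite, then $\secat[f_{hG}]\le\dim Z+c(G)$, where $c(G)$ depends only on $G$.
\end{proposition}
\begin{proof}
By Lemma \ref{lm:approx}(b), $\pi_0(A^N)\to\pi_0(Z^N)$ is onto for every $p$-toral subgroup $N$. So every $G$-map $G/N\to Z$ factors through $f$ up to $G$-homotopy.

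Apply Lemma \ref{lm:cells} to $Z$, and Proposition \ref{prop:sylow} to the isotropy group of each of its finitely many cells. By (\ref{comp}) we obtain a map $\coprod_jBN_j\to Z_{hG}$ of finite sectional category. It is induced by $G$-maps $G/N_j\to Z$, where each $N_j$ is $p$-toral for some $p$. It therefore factors through $f_{hG}$ up to homotopy, and $\secat[f_{hG}]<\infty$.

Now let $G$ be finite. For each subgroup $H$ whose order is not a prime power, replace $Y_H$ by an $H$-homotopy equivalent finite-dimensional simplicial $H$-set. Put
$$Y=\prod_H{\rm Map}_H(G,Y_H),\qquad c(G)=\dim Y.$$
Then $Y$ is a contractible $G$-complex. It admits an $H$-map to each $Y_H$, so all its isotropy groups have prime power order. The same is true of the isotropy groups of $Z\times Y$. Lemma \ref{lm:cells}, applied to $Z\times Y$, gives a map to $(Z\times Y)_{hG}\simeq Z_{hG}$ of sectional category at most $\dim Z+c(G)$. As before, this map factors through $f_{hG}$.
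\end{proof}

\section{The $p$-adic equivariant topological complexity $\TC^{(p)}_{r,P}(X)$}\label{sec4}

\subsection{}
In this section $P$ is a finite $p$-group and $f:A\to Z$ is a $P$-map of finite $P$-CW-complexes. Up to $P$-homotopy equivalence we may assume that $f$ is an inclusion of finite simplicial $P$-sets. Consider the fat wedge
$$T_k=\{(z_0,\dots,z_k);\ z_i\in A\mbox{ for some }i\}\ \subset\ W_k=Z^{k+1}.$$
The equivariant sectional category of $f$ is the least $k$ for which the diagonal $Z\to W_k$ is $P$-homotopic to a map into $T_k$, see \cite[Theorem 2.7]{LM}.

By Elmendorf's theorem \cite{El}, the homotopy theory of $P$-spaces is that of their diagrams of fixed sets. So a $P$-space $Y$ has an \emph{equivariant $p$-completion} $Y\to Y^\wedge$, which corresponds to the diagram $H\mapsto L_p(Y^H)$.

\begin{definition}
Let $\secat^{(p)}_P[f]$ be the least $k$ such that the composite $Z\to W_k\to W_k^\wedge$ factors through $T_k^\wedge$ up to $P$-homotopy, and $\infty$ if there is no such $k$. Put
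$$\TC^{(p)}_{r,P}(X)=\secat^{(p)}_P[X\to X^r].$$
\end{definition}

\begin{lemma}\label{lm:fixed}
Suppose that $\secat^{(p)}_P[f]=k<\infty$, and let $H\subset P$ be a subgroup. Then
\begin{enumerate}
\item[(a)] $\pi_0(A^H)\to\pi_0(Z^H)$ is onto;
\item[(b)] any product of $k+1$ classes in the kernel of $H^*(Z^H;\F_p)\to H^*(A^H;\F_p)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $Z^H\to L_p(W_k^H)$ factors through $L_p(T_k^H)$ up to homotopy. By (C1), for each $z\in Z^H$ the component of $(z,\dots,z)$ in $W_k^H$ meets $T_k^H$. This gives (a).

For (b), let $u_0,\dots,u_k$ lie in the kernel. Their cross product $u\in H^*(W_k^H;\F_p)$ vanishes on $T_k^H$. A mod $p$ class of a space $Y$ extends to $L_pY$, naturally in $Y$: extend it linearly to the first stage $R_0Y\subset\F_p[Y]$ of the tower. The extension of $u$ therefore vanishes on $L_p(T_k^H)$. Its pullback to $Z^H$ is $u_0\cdots u_k$, so this product is zero.
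\end{proof}

\subsection{Comparison with bundles}
We use the generalized Sullivan conjecture in the following form \cite{Ca,DMN,La}.

\begin{theorem}\label{thm:sullivan}
If $H$ is a finite $p$-group and $Y$ is a finite $H$-complex, then the natural map $L_p(Y^H)\to{\rm Map}_H(EH,L_pY)$ is a weak equivalence.
\end{theorem}

Let $E_n$ be the $n$-skeleton of a model of $EP$ with finite skeleta, and consider the maps
$$f_n:(A\times E_n)/P\to(Z\times E_n)/P.$$

\begin{theorem}\label{thm:padic}
One has $\secat^{(p)}_P[f]\le\sup_n\secat[f_n]$. If $Z$ is simply connected and $A$ is connected, then $\secat^{(p)}_P[f]=\secat^{L_p}[f_{hP}]$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:sullivan} to all subgroups of $P$. For a finite $P$-complex $Y$ this gives a weak equivalence of $P$-spaces $Y^\wedge\simeq{\rm Map}(EP,L_pY)$, natural in $Y$ and compatible with the maps from $Y$.

Take $Y=T_k$ and $Y=W_k$. By adjunction, $Z\to W_k^\wedge$ factors through $T_k^\wedge$ if and only if
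$$Z\times EP\to Z\to W_k\to L_pW_k$$
factors through $L_pT_k$, in both cases up to $P$-homotopy. The latter says that $\Phi$ has a section, where $\Phi$ is the homotopy pullback of $(L_pT_k)_{hP}\to(L_pW_k)_{hP}$ to $Z_{hP}$. Thus
\begin{equation}\label{phi}
\secat^{(p)}_P[f]\mbox{ is the least $k$ for which $\Phi$ has a section.}
\end{equation}

Let $\Psi$ be the homotopy pullback of $(T_k)_{hP}\to(W_k)_{hP}$ to $Z_{hP}$. There is a map $\Psi\to\Phi$ over $Z_{hP}$. We recall why $\Psi$ is the fibrewise join of $k+1$ copies of $f_{hP}$. The space $T_k$ is the homotopy colimit of the invariant subspaces $T_S=\{z_i\in A\mbox{ for all }i\in S\}$, over the nonempty subsets $S\subset\{0,\dots,k\}$. The homotopy fibre of $T_S\to W_k$ over $(z,\dots,z)$ is $(F_z)^S$, where $F_z$ is the homotopy fibre of $f$. Homotopy pullback commutes with homotopy colimits, and the homotopy colimit of the spaces $(F_z)^S$ is $J_kF_z$.

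Suppose that $\secat[f_n]\le k$ for all $n$. Then $\Psi$, and hence $\Phi$, has a section over each $(Z\times E_n)/P$. Replacing $L_p$ by $R_s$ in the definition of $\Phi$ gives a tower $\Phi_s$ with homotopy limit $\Phi$. Since $T_k$ and $W_k$ are finite, (C3) shows that Lemma \ref{lm:compact} applies. So $\Phi$ has a section, and the first claim follows from (\ref{phi}).

If $Z$ is simply connected and $A$ is connected, then $W_k$ is simply connected and $J_kF_z$ is connected. By (C4), $\Phi$ is then the fibrewise $p$-completion of $\Psi$. The second claim also follows from (\ref{phi}).
\end{proof}

\section{Product inequalities and gluing}\label{sec5}

In this section we assume that $\TC^u_{2,G}(X)<\infty$. A space $U$ with a map to $BG$ carries a bundle $E\to U$ with fibre $X$. For $m\ge1$ and admissible $L$ put
$$Z_m(U)=E_U^{m+1},\qquad a^L_m(U)=\secat^L[E\to Z_m(U)].$$
We omit $L$ when it is the identity, so that $a_m(BG)=\TC^u_{m+1,G}(X)$.

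The homotopy fibre $F_z$ of $E\to Z_m(U)$ over $z=(e_0,\dots,e_m)$ is the product, over $1\le i\le m$, of the spaces of paths from $e_0$ to $e_i$ within the fibre of $E\to U$. Using the projection to $e_0$ we have $Z_{m+m'}(U)=Z_m(U)\times_EZ_{m'}(U)$, and the homotopy fibre over $(z,z')$ is $F_z\times F_{z'}$.

\subsection{Powers of motion planners}
We give joins Milnor's topology and use the standard shuffle product, in the following form. View a point $\sum t_if_i\in J_kF$ as a nondecreasing step function $\nu:[0,1)\to\{0,\dots,k\}$ with labelled steps. The step $\nu^{-1}(i)$ has length $t_i$ and label $f_i$. If $\nu$ and $\nu'$ are nondecreasing, each step of $\nu+\nu'$ is the intersection of a step of $\nu$ with a step of $\nu'$. Label it by the pair of their labels. This defines a natural continuous map
$$\mu:J_kF\times J_{k'}F'\to J_{k+k'}(F\times F').$$
It is associative and commutes with the inclusions $J_k\subset J_{k+1}$ in each variable.

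Let $s$ and $s'$ be sections of $LJ_kF$ over $Z_m(U)$ and of $LJ_{k'}F$ over $Z_{m'}(U)$. Since $L$ preserves products, $L\mu$ turns them into a section $s\cdot s'$ of $LJ_{k+k'}F$ over $Z_{m+m'}(U)$. Hence
\begin{equation}\label{subadd}
a^L_{m+m'}(U)\le a^L_m(U)+a^L_{m'}(U).
\end{equation}
So all these numbers are finite, and $a^L_m(U)/m$ converges to its infimum. The product of sections commutes with pullback in $U$ and with natural transformations of $L$.

\begin{lemma}\label{lm:powers}
Let $s$ and $t$ be any two sections of $LJ_kF$ over $Z_m(U)$. For every $n\ge1$ the powers $s^n$ and $t^n$ are homotopic as sections of $LJ_{nk+k+1}F$ over $Z_{nm}(U)$.
\end{lemma}
\begin{proof}
For $x,y\in J_kF$, let $y'\in J_{2k+1}F$ be obtained from $y$ by adding $k+1$ to its step function. Moving linearly from $x$ to $y'$, and then from $y'$ to $y$, gives a path $h_\tau(x,y)$ in $J_{2k+1}F$. It is continuous in $(x,y)$ and natural in $F$.

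Given spaces $F_1,\dots,F_n$, consider the two maps
$$\prod_{i=1}^n(J_kF_i\times J_kF_i)\to J_{nk+k+1}(F_1\times\dots\times F_n)$$
which send $(x_i,y_i)_i$ to $\mu(x_1,\dots,x_n)$ and to $\mu(y_1,\dots,y_n)$. They are naturally homotopic. Indeed, we can change one factor at a time, using for $i=1,\dots,n$ the homotopy
$$\mu\big(y_1,\dots,y_{i-1},h_\tau(x_i,y_i),x_{i+1},\dots,x_n\big).$$
Its step functions are bounded by $(n-1)k+2k+1=nk+k+1$.

Now let $F_1,\dots,F_n$ be the fibres pulled back along the $n$ projections $Z_{nm}(U)\to Z_m(U)$, and apply $L$ fibrewise. As $L$ preserves products, the pullbacks of $s$ and $t$ together give a section of the source. Its images under the two maps are $s^n$ and $t^n$.
\end{proof}

\subsection{Gluing}
We say that a sequence $(a_m)$ is \emph{dominated} by $(b_m)$ with constant $C$ if for all $m$
$$a_m+1\le C(b_m+1)\qquad\mbox{and}\qquad\limsup_{j\to\infty}\frac{a_j}{j}\le\frac{b_m}{m}.$$
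This relation is transitive, and the constants multiply. The maximum of finitely many sequences dominated by $(b_m)$ is dominated by $(b_m)$. A subadditive sequence with $a_m\le b_m$ is dominated by $(b_m)$ with constant $1$. Finally, a subadditive sequence satisfying
\begin{equation}\label{dom}
a_{nm}\le(n+1)b_m+1\quad\mbox{for all }n,m
\end{equation}
is dominated by $(b_m)$ with constant $2$: take $n=1$, and then let $n\to\infty$.

\begin{proposition}\label{prop:descent}
If $U'\to U$ is a map over $BG$ with sectional category at most $c$, then $a^L_m(U)$ is dominated by $a^L_m(U')$ with constant $2^c$.
\end{proposition}
\begin{proof}
First let $V$ be a homotopy pushout of spaces $V_1\leftarrow V_0\to V_2$ over $BG$. Then $Z_m(V)$ is the homotopy pushout of the spaces $Z_m(V_i)$. Put $k=b_m=\max\{a^L_m(V_1),a^L_m(V_2)\}$, and choose sections $s$ and $t$ of $LJ_kF$ over $Z_m(V_1)$ and $Z_m(V_2)$. By Lemma \ref{lm:powers}, the pullbacks of $s^n$ and $t^n$ to $Z_{nm}(V_0)$ are homotopic in $LJ_{nk+k+1}F$. So $s^n$ and $t^n$ glue to a section over $Z_{nm}(V)$. Thus $a^L_m(V)$ satisfies (\ref{dom}).

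Now let $U_j$ be the fibrewise join of $j+1$ copies of $U'\to U$. It is the homotopy pushout of
$$U_{j-1}\leftarrow U_{j-1}\times_UU'\to U',$$
where the fibre product is a homotopy pullback. By induction, $a^L_m(U_j)$ is dominated by $a^L_m(U')$ with constant $2^j$. Since $U_c\to U$ has a section, $a^L_m(U)\le a^L_m(U_c)$.
\end{proof}

\begin{proposition}\label{prop:fracture}
If $X$ is simply connected, then $a_m(U)$ is dominated with constant $2$ by $b_m=\max\{a^{L_0}_m(U),a^{\widehat L}_m(U)\}$.
\end{proposition}
\begin{proof}
Put $k=b_m$. Choose sections $s$ of $L_0J_kF$ and $t$ of $\widehat LJ_kF$ over $Z_m(U)$. By Lemma \ref{lm:powers} for the functor $L_0\widehat L$, the images of $s^n$ and $t^n$ in $L_0\widehat LJ_{nk+k+1}F$ are homotopic. The fibres $F_z$ are connected, so $J_{nk+k+1}F_z$ is simply connected. Applying (C5) fibrewise, we obtain a section of $J_{nk+k+1}F$ over $Z_{nm}(U)$. This is (\ref{dom}).
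\end{proof}

\begin{corollary}\label{cor:coprime}
Let $N\subset G$ be a closed subgroup with identity component $T$, and put $\Gamma=N/T$. Let $L$ be a product of functors $L_q$, where each $q$ is zero or a prime not dividing $|\Gamma|$. Then $a^L_m(BN)$ is dominated by $a^L_m(BT)$ with constant $4$.
\end{corollary}
\begin{proof}
Put $\Lambda=\Z[1/|\Gamma|]$. We first construct a $\Lambda$-acyclic free $\Gamma$-complex $Y$ of dimension $2$. Start with a finite connected free $\Gamma$-graph. Its first homology with coefficients in $\Lambda$ is a projective $\Lambda[\Gamma]$-module, because $\Lambda$ is. After attaching countably many free orbits of loops this module becomes free, by the Eilenberg swindle. Multiplying basis elements by powers of $|\Gamma|$, we may represent them by loops. Attaching free orbits of $2$-cells along these loops gives $Y$.

Let $N$ act on $Y$ through $\Gamma$. Lemma \ref{lm:acyclic} gives $a^L_m(BN)=a^L_m(Y_{hN})$. By Lemma \ref{lm:cells}, a disjoint union of copies of $BT$ maps to $Y_{hN}$ with sectional category at most $2$. Apply Proposition \ref{prop:descent}.
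\end{proof}

\section{Bounds for the universal parametrized topological complexity}\label{sec6}

We can now prove the main results, beginning with the general finiteness criterion.

\begin{theorem}\label{thm:general}
Let $f:A\to Z$ be a $G$-map of finite $G$-CW-complexes. Then $A_{hG}\to Z_{hG}$ has finite sectional category if and only if $\pi_0(A^P)\to\pi_0(Z^P)$ is onto for every finite subgroup $P\subset G$ of prime power order.
\end{theorem}
\begin{proof}
The condition is sufficient by Proposition \ref{prop:upper}. Conversely, let $P\subset G$ be a finite $p$-group. The maps $f_n$ of \S\ref{sec4} are homotopy pullbacks of $f_{hG}$, so Theorem \ref{thm:padic} gives $\secat^{(p)}_P[f]\le\secat[f_{hG}]$. Now apply Lemma \ref{lm:fixed}(a).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $f:X\to X^r$ be the diagonal. The map $\pi_0(X^P)\to\pi_0(X^P)^r$ is onto exactly when $X^P$ is connected or empty. In view of (\ref{univ}), Proposition \ref{prop:upper} shows that (iii) implies (i), and gives the bound for finite $G$. Clearly (i) implies (ii).

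Suppose that $X^P$ is disconnected for a finite $p$-subgroup $P$. By Lemma \ref{lm:fixed}(a) and Theorem \ref{thm:padic}, the numbers
$$\secat[f_n]=\TC_r[(X\times E_n)/P\to E_n/P]$$
are unbounded. These bundles have structure group $P\subset G$. Up to homotopy, the finite complex $E_n/P$ is a retract of a closed manifold, namely the double of a regular neighbourhood in a Euclidean space. Pulling back along the retraction does not change the complexity. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem B]
The upper bound is (\ref{fo1}). The other two claims are Theorem \ref{thm:padic} for the diagonal $X\to X^r$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Theorem B and the definitions give $K_r\le\TC^u_{r,G}(X)$. If condition (iii) of Theorem A fails, both numbers are infinite by Lemma \ref{lm:fixed}(a). Assume that it holds, so that \S\ref{sec5} applies, and put $b_m=K_{m+1}$. By Theorem B,
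\begin{equation}\label{finite}
a^{L_p}_m(BP)\le b_m\quad\mbox{for every prime $p$ and every finite $p$-subgroup }P\subset G.
\end{equation}
We show in four steps that $a_m(BG)$ is dominated by $b_m$.

\emph{Step 1.} Let $N\subset G$ be $p$-toral. We claim that $a^{L_p}_m(BN)\le b_m$. Take $P_i$ and $N^\delta$ as in Lemma \ref{lm:approx}. By Lemma \ref{lm:acyclic} it is enough to treat $BN^\delta$. The space $Z_m(BN^\delta)$ is equivalent to the telescope of the spaces $Z_m(BP_i)$, and each of these is equivalent to a countable complex. Put $k=b_m$. By (\ref{finite}), $L_pJ_kF$ has a section over every finite subcomplex of the telescope. Since $X$ is a simply connected finite complex, $J_kF_z\simeq J_k((\Omega X)^m)$ has finite mod $p$ homology in each degree. The claim follows from (C3) and Lemma \ref{lm:compact}.

\emph{Step 2.} Let $T$ be the identity component of $N$ and put $L'=\prod_qL_q$, the product over the primes $q\ne p$. The torus $T$ is $q$-toral for every $q$, so Step 1 gives $a^{L'}_m(BT)\le b_m$. By Corollary \ref{cor:coprime}, $a^{L'}_m(BN)$ is dominated by $b_m$ with constant $4$. Since $\widehat L=L_p\times L'$, so is $a^{\widehat L}_m(BN)$.

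\emph{Step 3.} Let $c$ be the sectional category of the map $\coprod_iBN_i\to BG$ of Proposition \ref{prop:sylow}. It depends only on $G$. By Step 2 and Proposition \ref{prop:descent}, $a^{\widehat L}_m(BG)$ is dominated by $b_m$ with constant $2^{c+2}$.

\emph{Step 4.} By definition $a^{L_0}_m(BG)\le b_m$. Proposition \ref{prop:fracture} now shows that $a_m(BG)$ is dominated by $b_m$ with constant $C(G)=2^{c+3}$.

This proves the upper bound. It also gives, for every $m$,
$$\lim_{j\to\infty}\frac{a_j(BG)}{j}\le\frac{b_m}{m}\le\frac{a_m(BG)}{m}.$$
Hence $a_m(BG)-b_m=o(m)$.

Finally, let $G$ be finite and define $K_r$ using $\TC_r(X)$. We still have $K_r\le\TC^u_{r,G}(X)$, and only the first sentence of Step 4 changes. By Corollary \ref{cor:coprime} with $N=G$, the sequence $a^{L_0}_m(BG)$ is dominated with constant $4$ by $a^{L_0}_m({\rm pt})\le\TC_{m+1}(X)\le b_m$. This suffices.
\end{proof}

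\begin{example}\label{ex:spheres}
Let $X=S(V)$, where $V$ is an orthogonal representation of $G$ with $\dim V\ge2$. By Theorem A, the associated sphere bundles have bounded complexity if and only if no finite subgroup $P$ of prime power order has $\dim V^P=1$.

Take $G=\Z/6$ and $V=\R\oplus\chi^2\oplus\chi^3$, where $\chi$ is a faithful complex character. The subgroups of orders $2$ and $3$ each fix a $2$-sphere in $X=S^4$, while $X^G=S^0$. So $\TC^u_{r,G}(X)$ is finite although the bound (\ref{fo1}) is infinite.

Now let $G$ be any nontrivial finite $p$-group and $V=\R[G]$. Then $\dim V^H=[G:H]$. So $\TC^u_{r,H}(X)$ is finite for every proper subgroup $H$, while $\TC^u_{r,G}(X)=\infty$. In particular, boundedness cannot be tested on abelian subgroups.
\end{example}

\begin{example}
Let $P$ be a finite $p$-group. Suppose that every nonempty fixed set $X^H$, $H\subset P$, is simply connected and that its reduced homology groups are finite $p$-groups. By the van Kampen and Mayer--Vietoris theorems the same holds for the fixed sets of $T_k$ and $W_k$, so these are $p$-complete. Thus $\TC^{(p)}_{r,P}(X)=\TC_{r,P}(X)$, and Theorem B gives the integral equality
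$$\TC^u_{r,P}(X)=\TC_{r,P}(X).$$
By Theorem \ref{thm:padic}, this value is attained by a bundle over a finite complex.
\end{example}

\begin{example}
Let $M$ be a closed hyperbolic manifold of dimension at least $3$. By Mostow rigidity, the monoid of self-equivalences of $M$ is weakly equivalent to the finite group $G={\rm Isom}(M)$. Every fibration with fibre $M$ over a CW-complex is therefore fibre homotopy equivalent to a bundle with structure group $G$. So $\TC_r$ is bounded on the class of \emph{all} fibrations with fibre $M$ if and only if each group of isometries of prime power order has a connected or empty fixed set.
\end{example}

\begin{example}
Theorem \ref{thm:general} also applies to related invariants. Taking for $f$ the inclusion of a $G$-fixed point in $X$, we find that condition (iii) of Theorem A also decides whether the parametrized Lusternik--Schnirelmann category (see \cite{OP}) of the associated pointed bundles is bounded. Taking $f:G/H\to{\rm pt}$, we find that $\secat[BH\to BG]$ is finite if and only if every subgroup of $G$ of prime power order is conjugate to a subgroup of $H$.
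\end{example}

\end{document}
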